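\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Path-component spaces from sine curves]{Building path-component spaces from sine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collapsing each path component of a space $Y$ to a point produces its path-component space $\pi_0(Y)$. Banakh and Brazas proved that any Tychonoff space $X$ arises in this way from a Tychonoff space $Y$ of the same weight, with $Y\to X$ a perfect map. We give a short proof in which $Y$ is cut out of the product of $X$ and a cube by a single formula. The only obstruction to paths that it uses is the one in the topologist's sine curve. The same formula also gives a metrizable $Y$ for every metrizable $X$, separable or not.
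\end{abstract}
\maketitle

\section{Introduction}

For a topological space $Y$, let $q_Y:Y\to\pi_0(Y)$ send each point to its path component. With the quotient topology, $\pi_0(Y)$ is called the \textit{path-component space} of $Y$. When $Y$ is a loop space, this puts a topology on a fundamental group, which is one reason to ask what $\pi_0(Y)$ can be.

Harris \cite{Har80} showed that it can be any space at all, even if $Y$ is required to be paracompact and Hausdorff. Banakh, Vovk, and W\'ojcik \cite{BVW} obtained all first countable spaces from complete metric spaces $Y$. The next theorem ties $Y$ more closely to the space being realized, since compactness, paracompactness, and many other properties pass to perfect preimages \cite{Eng89}. A continuous map is \textit{perfect} if it is closed and its fibers are compact, and the \textit{weight} $w(X)$ is the least size of a base of $X$.

\begin{theorem}[Banakh, Brazas \cite{BB}]\label{mainthm}
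For every Tychonoff space $X$ there is a Tychonoff space $Y$ such that $\pi_0(Y)\cong X$, $w(Y)=w(X)$, and $q_Y:Y\to\pi_0(Y)$ is perfect.
\end{theorem}

The proof in \cite{BB}, which is the only earlier one we know of, has two stages. The first settles the case $X=[0,1]$. A planar compactum $K$ is formed from the product of the Cantor set and an interval by bridging the gaps alternately at the top and at the bottom. Its path components are determined, and a theorem on monotone quotients of an arc identifies $\pi_0(K)$ with $[0,1]$. The second stage computes $\pi_0$ of the powers of $K$, embeds $X$ in a cube $[0,1]^{\mathfrak m}$, and takes its preimage in $K^{\mathfrak m}$.

Our observation is that the first stage can be omitted. The space $K$ blocks paths between \emph{every} two of its fibers over $[0,1]$. However, any two points of $X$ can be sent to $1$ and $0$ by a continuous function, so it is enough to block paths between \emph{those} two fibers. The ordinary sine curve does this, although it has only two path components. For a suitable family of functions $f_a:X\to[0,1]$, $a\in A$, we may therefore take
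\[
Y=\big\{(x,t)\in X\times[-1,1]^A \;\big|\; t_a=\cos(\pi/f_a(x))\text{ whenever }f_a(x)\neq 0\big\}.
\]
The verification needs no Cantor set, no decomposition theory, no computation of $\pi_0$ of a product, and no theorem on the weight of a perfect image.

The idea of pulling back a power of a planar compactum along a family of functions is taken from \cite{BB}. Indexing functions by pairs of basic open sets is the device of the Urysohn and Tychonoff embedding theorems. Inserting many singularities of type $\sin(1/x)$ into one space is also an old technique, familiar from the condensation of singularities and from Fedorchuk's resolutions (see \cite{Wat92}).

Theorem \ref{mainthm} is proved in Section 3, after one lemma in Section 2. As an application, Section 4 makes a different choice of the functions $f_a$ to obtain the following.

\begin{theorem}\label{metrthm}
If $X$ is metrizable, then the space $Y$ in Theorem \ref{mainthm} can be chosen metrizable.
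\end{theorem}

For separable $X$ this follows from $w(Y)=w(X)$. The arXiv version of \cite{BB} lists metrizability among the properties that $Y$ inherits, but the nonseparable case needs its own argument. In that case the path components of the space built there are uncountable products of arcs, which are not metrizable.

\section{The sine curve}

Throughout, $J=[-1,1]$. We use the closed topologist's sine curve in the form
\[
T=(\{0\}\times J)\cup\{(u,\cos(\pi/u))\mid 0<u\leq 1\}.
\]
It is closed in $[0,1]\times J$, because its complement is given by the open conditions $u>0$ and $v\neq\cos(\pi/u)$. We include the usual proof of its best-known property.

\begin{lemma}\label{sine}
There is no path $(u,v):[0,1]\to T$ with $u(0)=1$ and $u(1)=0$.
\end{lemma}

\begin{proof}
Given such a path, use the intermediate value theorem to choose successively $0=s_1<s_2<\dots<1$ with $u(s_n)=1/n$. The sequence $s_n$ converges, but $v(s_n)=(-1)^n$ does not. This contradicts the continuity of $v$.
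\end{proof}

\begin{remark}\label{facts}
Apart from Lemma \ref{sine}, the proof of Theorem \ref{mainthm} uses only the following textbook facts \cite[Chapters 2 and 3]{Eng89}.
\begin{enumerate}
\item[(a)] Every cube $J^A$ is compact. Hence, by the tube lemma, the projection $X\times J^A\to X$ is closed for every space $X$.
\item[(b)] Products and subspaces of Tychonoff spaces are Tychonoff.
\item[(c)] Passing to a subspace does not increase weight. For infinite $\mathfrak m$, a product of at most $\mathfrak m$ spaces of weight at most $\mathfrak m$ has weight at most $\mathfrak m$. The cube $J^{\mathfrak m}$ has weight exactly $\mathfrak m$, since its unit vectors form a discrete subspace.
\end{enumerate}
\end{remark}

\section{Realizing Tychonoff spaces}

We first prove Theorem \ref{mainthm} and then note that the construction can be made functorial.

\begin{proof}[Proof of Theorem \ref{mainthm}]
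If $X$ is finite, then it is discrete and $Y=X$ will do. Otherwise $\mathfrak m=w(X)$ is infinite. Fix a base $\mathcal B$ consisting of $\mathfrak m$ nonempty sets, and let $A=\mathcal B\times\mathcal B$. For $a=(U,V)\in A$, let $f_a:X\to[0,1]$ be a continuous function equal to $1$ on $U$ and to $0$ on $V$ if one exists, and let $f_a=0$ otherwise. Then
\begin{equation}\label{sep}
\text{for all }x\neq x'\text{ in }X\text{ there is }a\in A\text{ with }f_a(x)=1\text{ and }f_a(x')=0.
\end{equation}
Indeed, take a continuous $g:X\to\mathbb R$ with $g(x)>1$ and $g(x')<0$. These inequalities persist on basic neighborhoods $U$ of $x$ and $V$ of $x'$, and truncating $g$ to $[0,1]$ shows that $a=(U,V)$ works. Define
\begin{equation}\label{defY}
Y=\{(x,t)\in X\times J^A\mid (f_a(x),t_a)\in T\text{ for all }a\in A\},
\end{equation}
and let $p:Y\to X$ be the projection. The space $Y$ is Tychonoff by Remark \ref{facts}(b).

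\textit{Path components.} Over a point $x\in X$, the coordinate $t_a$ ranges freely over $J$ if $f_a(x)=0$, and takes exactly one value otherwise. So $p^{-1}(x)$ is a cube; in particular it is nonempty, compact, and path connected. Suppose that a path in $Y$ runs from $p^{-1}(x)$ to $p^{-1}(x')$, where $x\neq x'$. Choose $a$ as in \eqref{sep} and compose the path with the continuous map $Y\to T$, $(z,t)\mapsto(f_a(z),t_a)$. The result contradicts Lemma \ref{sine}. Thus the path components of $Y$ are exactly the fibers of $p$.

\textit{Perfectness.} Since $T$ is closed, $Y$ is closed in $X\times J^A$. By Remark \ref{facts}(a), $p$ is a closed map. It is therefore a perfect surjection, and in particular a quotient map. As $p$ and $q_Y$ are quotient maps with the same fibers, there is a homeomorphism $\pi_0(Y)\cong X$ that identifies $q_Y$ with $p$.

\textit{Weight.} We have $|A|=\mathfrak m$ and $f_{(U,U)}=0$ for every $U\in\mathcal B$, so each fiber of $p$ is a copy of $J^{\mathfrak m}$. By Remark \ref{facts}(c),
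\[
\mathfrak m=w(J^{\mathfrak m})\leq w(Y)\leq w(X\times J^A)\leq\mathfrak m.\qedhere
\]
\end{proof}

\begin{remark}\label{anyfamily}
The particular choice of functions mattered only for the weight. For any family of continuous functions $f_a:X\to[0,1]$ satisfying \eqref{sep}, formula \eqref{defY} gives a perfect surjection $p:Y\to X$ whose fibers are the path components of $Y$.
\end{remark}

As in \cite{BB}, using all continuous functions gives a functor, at the cost of the bound on the weight.

\begin{theorem}[Banakh, Brazas {\cite[Theorem 4.5]{BB}}]
There is an endofunctor $\Phi$ of the category of Tychonoff spaces such that $\pi_0(\Phi(X))\cong X$ naturally in $X$ and every $q_{\Phi(X)}$ is perfect.
\end{theorem}

\begin{proof}
Let $\Phi(X)$ be the space \eqref{defY} for the family $C(X,[0,1])$ of all continuous functions $X\to[0,1]$, indexed by itself. This family satisfies \eqref{sep}, so Remark \ref{anyfamily} applies. For continuous $h:X\to X'$, put
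\[
\Phi(h)(x,t)=\big(h(x),(t_{g\circ h})_{g\in C(X',[0,1])}\big).
\]
This point lies in $\Phi(X')$ because $(g(h(x)),t_{g\circ h})\in T$ for every $g$. The formula is continuous in $(x,t)$ and respects identities and composition. Naturality is the identity $p\circ\Phi(h)=h\circ p$.
\end{proof}

\section{Application to metrizable spaces}

To make $Y$ metrizable, we arrange the coordinates in countably many groups so that, locally, only finitely many in each group are nonconstant. We use two standard properties of a metrizable space: it has a $\sigma$-locally finite base, and its weight equals its density \cite[4.4.7 and 4.1.15]{Eng89}.

\begin{proof}[Proof of Theorem \ref{metrthm}]
Again we may assume that $\mathfrak m=w(X)$ is infinite. Let $d$ be a compatible metric on $X$. Let $\mathcal B=\bigcup_{n\geq1}\mathcal B_n$ be a base of nonempty sets, with each $\mathcal B_n$ nonempty and locally finite. A dense set of size $\mathfrak m$ meets every member of $\mathcal B$, and each of its points lies in only countably many members, so $|\mathcal B|\leq\mathfrak m$. For $U\in\mathcal B$, choose a continuous $g_U:X\to[0,1]$ that is positive exactly on $U$, and put
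\[
f_{n,k,U}=\max\{0,1-kg_U\}\qquad(n,k\geq1,\ U\in\mathcal B_n).
\]
This family satisfies \eqref{sep}: given $x\neq x'$, take $U$ containing $x'$ but not $x$, and an integer $k\geq1/g_U(x')$. So Remark \ref{anyfamily} applies to the resulting space $Y$. There are at most $\mathfrak m$ indices, so $w(Y)\leq\mathfrak m$. Conversely, $p$ carries a dense subset of $Y$ of size at most $w(Y)$ onto a dense subset of $X$, so $\mathfrak m\leq w(Y)$.

For $y=(x,t)$ and $y'=(x',t')$ in $Y$, define
\[
\rho(y,y')=d(x,x')+\sum_{n,k\geq1}2^{-n-k}\sup_{U\in\mathcal B_n}|t_{n,k,U}-t'_{n,k,U}|.
\]
This is a metric. If $x\notin U$, then $f_{n,k,U}(x)=1$ and so $t_{n,k,U}=-1$. By local finiteness, each supremum is therefore locally a maximum of finitely many continuous functions on $Y\times Y$. The series converges uniformly, so $\rho$ is continuous and its open balls are open in $Y$. In the other direction, $p$ and all the coordinates $t_{n,k,U}$ are Lipschitz with respect to $\rho$, so every open subset of $Y$ is $\rho$-open. Hence $\rho$ induces the topology of $Y$.
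\end{proof}

The compactum $K$ has a second role in \cite{BB}. Because it is planar, it leads to a compact subset of $\mathbb R^3$ with an unusual fundamental group. We do not reprove that application, but a planar compactum with path-component space $[0,1]$ can also be read off from \eqref{defY}, by the classical condensation of singularities.

\begin{example}
List the rationals in $(0,1)$ without repetition as $r_1,r_2,\dots$. Define $Y$ by \eqref{defY} with $X=[0,1]$ and $f_i(x)=|x-r_i|$, and let
\[
L=\Big\{\Big(x,\sum_{i\geq1}2^{-i}t_i\Big)\;\Big|\;(x,t)\in Y\Big\}\subset\mathbb R^2.
\]
Then $L$ is compact, and its vertical section over each $x\in[0,1]$ is a point or a segment.

Suppose that $(u,v)$ is a path in $L$ with $u(0)>u(1)$, and pick $r_n$ strictly between these values. The intermediate value theorem gives an increasing sequence $s_j$, defined for all large $j$, with $u(s_j)=r_n+1/j$. Write $v(s_j)=\sum_i2^{-i}t_i^{j}$ with $(u(s_j),t^{j})\in Y$. For $i\neq n$ we have $f_i(r_n)>0$, so $t_i^{j}$ converges as $j\to\infty$. By dominated convergence, so does the sum over $i\neq n$. But $t_n^{j}=(-1)^j$, so $v(s_j)$ diverges although $s_j$ converges, a contradiction.

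The vertical sections are thus the path components of $L$. The projection $L\to[0,1]$ is a closed surjection, and so $\pi_0(L)\cong[0,1]$.
\end{example}

\end{document}
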